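# Wiener–Hopf factorization in the quadrant and joint distribution of extrema for a family of two-dimensional Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the exit problem from a quadrant for an infinite-dimensional family of planar Lévy processes whose coordinates are dependent and may both jump in both directions. The family is obtained by cutting every jump of an arbitrary real Lévy process at a uniformly distributed point. The coordinates can be stable, CGMY or β-processes, or any process whose Lévy density is monotone on each half-line. At an exponential time, we express the joint transform of the position, the supremum of the first coordinate and the infimum of the second as a single integral of a product of four one-dimensional Wiener–Hopf factors. No moment or regularity assumption is needed. The formula implies that the two extrema are independent at an exponential time, and that at a fixed time their sum has the law of one coordinate. We obtain the Laplace transform, the mean and the exact tail of the exit time. For the β-family we write the factors as infinite products over complex roots, which we localize.

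## 1. Introduction

The extrema of a real Lévy process are described by its Wiener–Hopf factorization. The factors are given by an integral formula for every process [3, 23]. They reduce to products over roots for the β-family of Kuznetsov [17] and for meromorphic processes [18]; see [19] for general completely monotone jumps. Many of the problems which motivate this theory involve two dependent processes: an option with a barrier on each of two assets, the ruin of either of two companies, or two queues with correlated inputs. These are exit problems from a quadrant, and no general analogue of the one-dimensional formula is known for them.

Let us recall that formula. Write $\mathbb C^\pm$ for the open upper and lower half-planes. For $z\in\mathbb C^+$ and $w\in\mathbb C^-$ define a complex measure of total mass one on $\mathbb R$ by

$$
m_{z,w}(du)=\frac1{2\pi i}\Big(\frac1{u-z}-\frac1{u-w}\Big)du .
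$$

By Cauchy's formula, $\int\ell\,dm_{z,w}$ equals $\ell(z)$ if $\ell$ is holomorphic in $\mathbb C^+$, and $\ell(w)$ if $\ell$ is holomorphic in $\mathbb C^-$. We use this only for functions of at most logarithmic growth which are continuous up to $\mathbb R$, apart from one possible logarithmic singularity. In particular

$$
\int e^{iux}\,m_{z,w}(du)=e^{izx^+-iwx^-}.\tag{1}
$$

Let $X$ be a Lévy process with $\mathbb E e^{iuX_t}=e^{-t\Psi(u)}$, let $S_t=\sup_{r\le t}X_r$, and let $\tau$ be an independent exponential time of rate $q>0$. Then $S_\tau$ and $X_\tau-S_\tau$ are independent, and the Baxter–Donsker formula reads

$$
\mathbb E\, e^{izS_\tau+iw(X_\tau-S_\tau)}=\exp\int\log\frac q{q+\Psi(u)}\,m_{z,w}(du).\tag{2}
$$

In the plane the same method handles a half-plane, but not a quadrant. Osher [21] counted the inversion of Wiener–Hopf operators in two variables among the basic unsolved problems of classical analysis. Apart from Brownian motion and independent coordinates, the solved cases known to us are of three kinds.

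- The coordinates are ordered, so that their extrema occur in a fixed order [2, 10].
- The symbol has a product structure [21, 25].
- Each coordinate has no jumps, or only unit steps, in one direction. This is the setting of the kernel and boundary value methods [5, 7, 8, 13].

The closest earlier work, which is of the third kind, concerns the tandem lattice walks of Kenyon, Miller, Sheffield and Wilson [16]. They were solved by Bousquet-Mélou, Fusy and Raschel [6]. Their steps are $(1,-1)$ and $(-i,j)$ with $i,j\ge0$, with weights depending on $i+j$.

In this paper we solve a family in which the jumps may have any size, either sign and infinite variation. Let $Z$ be **any** real Lévy process, with characteristic exponent $\Lambda$. Let $(X,Y)$ be the planar Lévy process with exponent

$$
\Psi(u,v)=\int_0^1\Lambda\big(ru+(1-r)v\big)\,dr .\tag{3}
$$

A uniform fraction of each jump of $Z$ goes to $X$, and the rest goes to $Y$. Both coordinates have exponent $\Psi(u)=\Psi(u,0)$. We study

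$$
S_t=\sup_{r\le t}X_r,\qquad I_t=\inf_{r\le t}Y_r,
$$

or equivalently the two suprema of the negatively dependent pair $(X,-Y)$. For real $s$ put

$$
F(z,w;s)=\exp\int\log\frac q{q+\Psi(u,s)}\,m_{z,w}(du),\tag{4}
$$

with the principal logarithm. This is the product of the two Wiener–Hopf factors of $u\mapsto q/(q+\Psi(u,s))$, evaluated at $z$ and at $w$. The joint law of $(X_\tau,Y_\tau,S_\tau,I_\tau)$ is determined by

$$
\Phi=\mathbb E\exp\big(iz_1S_\tau+iw_1(X_\tau-S_\tau)+iz_2(Y_\tau-I_\tau)+iw_2I_\tau\big),
$$

where $z_1,z_2\in\mathbb C^+$ and $w_1,w_2\in\mathbb C^-$. Our main result, Theorem 5, is the following two-dimensional counterpart of (2):

$$
\boxed{\ \Phi=\frac1q\int_{\mathbb R}\big(q+\Lambda(s)\big)\,F(z_1,w_1;s)\,F(z_2,w_2;s)\,m_{z_j,w_k}(ds)\ }\tag{5}
$$

for every choice of $j,k\in\{1,2\}$.

The main idea is that the function $h(u)=u(q+\Psi(u))$ satisfies

$$
(u-v)\big(q+\Psi(u,v)\big)=h(u)-h(v),\qquad h'=q+\Lambda .\tag{6}
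$$

One differentiation, in a direction which points into the quadrant, therefore separates the variables in the resolvent equation. This leaves an operator equation of Sylvester type. Rosenblum [22] solved such equations by integrating a product of two resolvents along a contour between the two spectra. In our case the spectra touch, but the curve $h(\mathbb R)$ can still serve as the contour, and along it the resolvents are given by half-plane problems.

The paper is organized as follows. In Section 2 we prove (5) for compound Poisson processes and introduce the tools. In Section 3 we describe the whole family and prove (5) in general. Section 4 treats the distribution of the extrema and of the exit time. In Section 5 we specialize to the β-family.

## 2. A compound Poisson process

In this section $Z$ is a compound Poisson process. We assume that its Lévy measure $\nu$, of total mass $c$, has a smooth density with compact support in $\mathbb R\setminus\{0\}$. Then $(X,Y)$ is compound Poisson, and its Lévy measure $\Pi$ is the image of $\nu(dx)\,dr$ under $(x,r)\mapsto(rx,(1-r)x)$, $0<r<1$. With hats denoting Fourier transforms, $\Lambda=c-\hat\nu$ and $\Psi=c-\hat\Pi$.

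**Theorem 1.** *Formula (5) holds for this process.*

We need two lemmas. The first is the classical solution of the half-plane problem.

**Lemma 2.** *For $z\in\mathbb C^+$, $w\in\mathbb C^-$ and $s\in\mathbb R$,*

$$
F(z,w;s)=\mathbb E\,e^{izS_\tau+iw(X_\tau-S_\tau)+isY_\tau}=\mathbb E\,e^{iz(Y_\tau-I_\tau)+iwI_\tau+isX_\tau}.\tag{7}
$$

*Proof.* Spitzer's lemma [23] states the following. If $x_1,\dots,x_n$ are real numbers and $\pi$ is a uniform random permutation, then $\max_{0\le k\le n}\sum_{j\le k}x_{\pi(j)}$ has the same law as $\sum_\gamma(\sum_{j\in\gamma}x_j)^+$, where $\gamma$ runs over the cycles of $\pi$.

Condition on there being $n$ jumps before $\tau$, which has probability $(1-p)p^n$ with $p=c/(q+c)$. Apply the lemma to the first coordinates of the jumps. The weight $e^{iwX_\tau+isY_\tau}$ does not depend on their order and factorizes over cycles. By (1), a cycle of length $k$ contributes

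$$
A_k=\int\big(\hat\Pi(u,s)/c\big)^k\,m_{z,w}(du).
$$

By the exponential formula, the first expectation in (7) equals $(1-p)\exp\sum_{k\ge1}p^kA_k/k$, which is (4). The second equality follows by applying the same argument to $(-Y,X)$, since $\Psi(u,v)$ is symmetric. ∎

The second lemma holds for every exponent $\Lambda$, and we will use it again in Section 3. Since $\operatorname{Re}h'\ge q$, the curve $\Gamma=h(\mathbb R)$ is the graph of a $C^1$ function over the real axis. Let $\Omega^+$ and $\Omega^-$ be the open regions above and below it.

**Lemma 3.** *Let $\Lambda$ be any characteristic exponent, and let $M$ satisfy $|\Lambda(u)|\le M(1+u^2)$. Fix $z\in\mathbb C^+$ and $w\in\mathbb C^-$. There exist functions $N^\pm$, holomorphic in $\Omega^\pm$ and continuous in its closure, such that*

$$
N^+(h(s))=\frac{F(z,w;s)}{s-w},\qquad N^-(h(s))=\frac{F(z,w;s)}{s-z},\qquad s\in\mathbb R .
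$$

*Moreover, $\omega N^\pm(\omega)\to q$ as $\omega\to\infty$ in the closure of $\Omega^\pm$. For $|\omega|\ge1$ we have $|\omega N^\pm(\omega)|\le C$, where $C$ depends only on $q,M,z,w$.*

*Proof.* If $\omega$ lies on or above $\Gamma$ and $\omega\ne h(u)$, then $\omega-h(u)$ avoids the ray $-i[0,\infty)$. Take arguments in $(-\pi/2,3\pi/2)$ and define

$$
N^+(\omega)=q\exp\Big(-\int\log\big(\omega-h(u)\big)\,m_{z,w}(du)\Big).
$$

This function is holomorphic in $\Omega^+$. Define $s_\omega$ by $\operatorname{Re}h(s_\omega)=\operatorname{Re}\omega$. Then $|\omega-h(u)|\ge q|u-s_\omega|$. Also $|h(u)|\le(q+M)(1+|u|)^3$, and $|m_{z,w}|$ has a bounded density of order $u^{-2}$. Hence, for $\omega$ in a bounded set, the integrands are bounded in $L^2(|m_{z,w}|)$. They are therefore uniformly integrable, and $N^+$ is continuous up to $\Gamma$.

For $\omega=h(s)$, identity (6) gives

$$
\log(\omega-h(u))=\log\big(q+\Psi(u,s)\big)+\log(s-u),\qquad \arg(s-u)\in\{0,\pi\}.
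$$

The last term extends holomorphically to $u\in\mathbb C^-$, so its integral is $\log(s-w)$. This proves the formula for $N^+(h(s))$.

For $|\omega|\ge1$ we have

$$
\frac{|\omega-h(u)|}{|\omega|}\le1+|h(u)|,\qquad \frac{|\omega|}{|\omega-h(u)|}\le1+\frac{|h(u)|}{q|u-s_\omega|}.
$$

Thus the functions $u\mapsto\log(\omega-h(u))-\log\omega$ are bounded in $L^2(|m_{z,w}|)$ by a constant depending only on $q,M,z,w$. This gives the bound on $\omega N^+(\omega)$. For fixed $u$ and large $\omega$ the difference equals $-\int_0^u h'(r)\,dr/(\omega-h(r))$, which tends to zero. Uniform integrability now gives $\omega N^+(\omega)\to q$.

For $N^-$ take arguments in $(-3\pi/2,\pi/2)$. Then $\log(s-u)$ extends to $\mathbb C^+$, and its integral is $\log(s-z)$. ∎

*Proof of Theorem 1.* We first show that the integral in (5) does not depend on $j,k$. We then construct the solution of the quadrant problem from solutions of half-plane problems.

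**Step 1.** Since $\hat\nu$ is integrable, $h(s)=(q+c)s+O(1)$. For large $R$, join $h(R)$ to $h(-R)$ within the closure of $\Omega^\pm$ by two vertical segments and a horizontal segment at height $\pm R$. This path has length $O(R)$, its distance from the origin is of order $R$, and the integral of $d\omega/\omega$ along it tends to $\pm\pi i$. Cauchy's theorem and Lemma 3 give

$$
\lim_{R\to\infty}\frac1{2\pi i}\int_{-R}^RN^\pm(h(s))\,h'(s)\,ds=\mp\frac q2 .\tag{8}
$$

Let $N_1^\pm$ and $N_2^\pm$ correspond to $(z_1,w_1)$ and $(z_2,w_2)$. Their products are $O(|\omega|^{-2})$, so the same contours give $\int_\Gamma N_1^\pm N_2^\pm\,d\omega=0$. Now

$$
(m_{z_1,w_k}-m_{z_2,w_k})(ds)=\frac{z_1-z_2}{2\pi i}\,\frac{ds}{(s-z_1)(s-z_2)}.
$$

Changing $j$ therefore changes the integral in (5) by a multiple of $\int_\Gamma N_1^-N_2^-\,d\omega=0$. The same holds for $k$, with $N^+$ in place of $N^-$. It remains to prove (5) for $j=2$, $k=1$. Write $z=z_2$ and $w=w_1$.

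**Step 2.** Define

$$
Pf(x,y)=\int f(x+a,y+b)\,\Pi(da,db),
$$

$$
Hf(x)=(q+c)f'(x)-\int\frac{f(x+a)-f(x)}a\,\nu(da).
$$

Both operators are convolutions with compactly supported distributions. The operator $q+c-P$ multiplies $e^{iux+ivy}$ by $q+\Psi(u,v)$, and $H$ multiplies $e^{iux}$ by $ih(u)$. Thus (6) says that

$$
(\partial_x-\partial_y)(q+c-P)=H_x-H_y\tag{9}
$$

on distributions, where the subscript indicates the variable in which $H$ acts.

For real $s$ put

$$
f_s(x)=\mathbb E\big[e^{iw(x+X_\tau)+isY_\tau};\,x+S_\tau<0\big],
$$

$$
g_s(y)=\mathbb E\big[e^{iz(y+Y_\tau)+isX_\tau};\,y+I_\tau>0\big].
$$

These functions vanish for $x\ge0$ and $y\le0$, respectively. They are bounded by one and, by Minkowski's inequality, are bounded in $L^2(\mathbb R)$ uniformly in $s$. Lemma 2 gives, for $z'\in\mathbb C^+$ and $w'\in\mathbb C^-$,

$$
\int f_s(x)e^{-iz'x}dx=\frac{F(z',w;s)}{i(w-z')},\qquad \int g_s(y)e^{-iw'y}dy=\frac{F(z,w';s)}{i(w'-z)}.\tag{10}
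$$

Conditioning on the first jump, we find

$$
(q+c)f_s(x)-\int f_s(x+a)e^{isb}\,\Pi(da,db)=qe^{iwx},\qquad x<0.\tag{11}
$$

Equivalently, $(q+c-P)(f_s(x)e^{isy})=qe^{iwx+isy}$ for $x<0$. Apply (9) to this equation and to its analogue for $e^{isx}g_s(y)$. In the sense of distributions,

$$
\begin{aligned}
(H-ih(s))f_s&=iq(w-s)e^{iwx}&&\text{on }(-\infty,0),\\
(H-ih(s))g_s&=iq(z-s)e^{izy}&&\text{on }(0,\infty).
\end{aligned}\tag{12}
$$

**Step 3.** We claim that, as $R\to\infty$,

$$
\frac1{2\pi i}\int_{-R}^R\frac{h'(s)f_s}{s-w}\,ds\to-\frac q2e^{iwx},\qquad \frac1{2\pi i}\int_{-R}^R\frac{h'(s)g_s}{s-z}\,ds\to\frac q2e^{izy},\tag{13}
$$

in $L^2(-\infty,0)$ and $L^2(0,\infty)$, respectively.

The number $\hat\Pi(u,s)$ is the mean value of the Schwartz function $\hat\nu$ between $s$ and $u$. Treating the cases $|u-s|\ge|s|/2$ and $|u-s|<|s|/2$ separately, we get $\sup_u|\hat\Pi(u,s)|=O(1/|s|)$. By Plancherel's theorem, the integral term in (11) has $L^2$ norm $O(1/|s|)$. Since $h'=q+c-\hat\nu$, it follows that $h'(s)f_s=qe^{iwx}+O(1/|s|)$ in $L^2(-\infty,0)$.

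Hence the first integral in (13) converges in $L^2$. By (10) and (8), its limit has the same Laplace transform as $-\frac q2e^{iwx}$. The second limit is obtained in the same way.

**Step 4.** Let $D=(-\infty,0)\times(0,\infty)$ and define

$$
U(x,y)=\frac1q\int h'(s)f_s(x)g_s(y)\,m_{z,w}(ds).
$$

The integral converges absolutely, both pointwise and in $L^2(\mathbb R^2)$, and $U$ vanishes outside $D$. By (12), we have in $D$

$$
(H_x-H_y)\big(f_s(x)g_s(y)\big)=iq\big[(w-s)e^{iwx}g_s(y)-(z-s)f_s(x)e^{izy}\big].
$$

Multiply by $q^{-1}h'(s)\,m_{z,w}(ds)$, integrate over $[-R,R]$ and let $R\to\infty$. By (13),

$$
\begin{aligned}
(H_x-H_y)U&=\lim_{R\to\infty}\frac{i(z-w)}{2\pi i}\int_{-R}^Rh'(s)\Big[\frac{f_s(x)e^{izy}}{s-w}-\frac{e^{iwx}g_s(y)}{s-z}\Big]ds\\
&=iq(w-z)e^{iwx+izy}
\end{aligned}
$$

as distributions in $D$. In view of (9), the function

$$
E=(q+c-P)U-qe^{iwx+izy}\in L^2(D)
$$

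satisfies $(\partial_x-\partial_y)E=0$ in $D$. Translation by $(-t,t)$, $t>0$, maps $D$ into itself. So for every test function $\varphi$ supported in $D$, the integral $\iint E(x-t,y+t)\varphi(x,y)\,dx\,dy$ does not depend on $t\ge0$. It tends to zero as $t\to\infty$, because $E\in L^2(D)$. Thus $E=0$.

**Step 5.** By conditioning on the first jump, the function

$$
U_0(x,y)=\mathbb E\big[e^{iw(x+X_\tau)+iz(y+Y_\tau)};\,x+S_\tau<0,\ y+I_\tau>0\big]
$$

also satisfies $(q+c-P)U_0=qe^{iwx+izy}$ in $D$ and vanishes outside $D$. Both $U$ and $U_0$ are bounded, and $P$ has norm $c<q+c$ on $L^\infty$. Hence $U=U_0$ almost everywhere.

Integrate this equality against $e^{-iz_1x-iw_2y}$. The integral of $U_0$ is $\Phi/[i(w-z_1)\cdot i(w_2-z)]$, and that of $U$ is given by (10). The result is (5). ∎

## 3. A family of Lévy processes

**Definition 1.** Let $Z$ be a real Lévy process with generating triple $(\mu,\sigma,\nu)$ and exponent $\Lambda$. We call the planar Lévy process with exponent (3) the *uniform splitting* of $Z$.

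For subordinators, exponents of this divided-difference form occur in the theory of Lévy trees [12]. The next proposition shows that the definition makes sense and identifies the possible coordinates. They form the $s$-selfdecomposable class of Jurek [14].

**Proposition 4.** *Formula (3) defines a planar Lévy process. Its Lévy measure $\Pi$ is the image of $\nu(dx)\,dr$ under $(x,r)\mapsto(rx,(1-r)x)$, and its Gaussian covariance matrix is $\frac{\sigma^2}6\begin{pmatrix}2&1\\1&2\end{pmatrix}$. The sum $X+Y$ has the law of $Z$.*

*A real Lévy process occurs as the coordinate $X$ if and only if its Lévy measure has a density $p$ which is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.*

*Proof.* Substitute the Lévy–Khintchine formula for $\Lambda$ into (3) and use Fubini's theorem. This gives a Lévy–Khintchine formula with the stated characteristics, and $\Psi(u,u)=\Lambda(u)$. The Lévy density of $X$ is $p(x)=\int_{(x,\infty)}y^{-1}\nu(dy)$ for $x>0$, and similarly for $x<0$.

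Conversely, given $p$, put $\nu(dx)=-x\,dp(x)$ on $\mathbb R\setminus\{0\}$. This is a Lévy measure, because $\int_0^1\min(1,r^2x^2)\,dr\ge\frac13\min(1,x^2)$. The drift and the Gaussian part of $X$ are matched by the choice of $\mu$ and $\sigma$. ∎

The family thus contains processes with stable, CGMY, variance gamma, normal inverse Gaussian and β-family coordinates. For $a,b>0$ we have $\Pi((a,\infty)\times(b,\infty))=\int_{a+b}^\infty p(x)\,dx$, and similarly for negative jumps. For $\alpha$-stable coordinates this is the Clayton Lévy copula [9] with parameter $1/\alpha$. When the variance is finite and positive, the correlation of $X_t$ and $Y_t$ is $1/2$.

**Theorem 5.** *Let $(X,Y)$ be the uniform splitting of an arbitrary real Lévy process, and let $q>0$. Then (7) holds. Formula (5) holds for all $z_1,z_2\in\mathbb C^+$, $w_1,w_2\in\mathbb C^-$ and $j,k\in\{1,2\}$, and the integral in it converges absolutely.*

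The factor $q+\Lambda(s)$ may grow like $s^2$, so we first need an estimate.

**Lemma 6.** *Under the assumptions of Lemma 3, $|(q+\Lambda(s))F(z,w;s)|\le C$ for all real $s$, where $C$ depends only on $q,M,z,w$.*

*Proof.* The drift and the compensating terms cancel in $\Lambda(s)-2\Psi(s)$, so that

$$
\Lambda(s)-2\Psi(s)=\frac{\sigma^2s^2}6+\int k(sx)\,\nu(dx),\qquad k(y)=1-e^{iy}-2\int_0^1(1-e^{iry})\,dr .
$$

On the other hand,

$$
\operatorname{Re}\Psi(s)=\frac{\sigma^2s^2}6+\int\Big(1-\frac{\sin sx}{sx}\Big)\nu(dx).
$$

The function $|k(y)|$ is at most a constant multiple of $\min(1,y^2)$, and $1-\sin y/y$ is at least a positive multiple of it. Hence $|\Lambda-2\Psi|\le C_0\operatorname{Re}\Psi$, and so $|q+\Lambda(s)|\le C_1|q+\Psi(s)|$, with absolute constants.

If $|s|\ge\max(1,1/q)$, then $|h(s)|\ge1$, and

$$
|(q+\Lambda(s))F(z,w;s)|\le C_1\frac{|s-w|}{|s|}\,\big|h(s)N^+(h(s))\big|.
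$$

This is bounded by Lemma 3. For the remaining $s$ the bound follows directly from (4), since $\operatorname{Re}\Psi(u,s)\ge0$ and $|\Psi(u,s)|\le M(1+u^2+s^2)$. ∎

*Proof of Theorem 5.* Every infinitely divisible law is a weak limit of compound Poisson laws, and these can be chosen as in Section 2. Let $\Lambda_n$ be their exponents, so that $\Lambda_n\to\Lambda$ locally uniformly. The function $\sqrt{|\Lambda_n|}$ is subadditive, and therefore $|\Lambda_n(u)|\le M(1+u^2)$ with $M$ independent of $n$.

By (3), $\Psi_n(u,v)\to\Psi(u,v)$. The corresponding planar processes can then be coupled so that they converge in probability, uniformly on bounded time intervals [15, Theorem 15.17]. Thus $\Phi_n\to\Phi$, and the expectations in (7) converge too.

Dominated convergence in (4) gives $F_n\to F$, which proves (7). By Lemma 2, $|F_n|\le1$. Together with Lemma 6, this bounds the integrands in (5) uniformly in $n$ and $s$. The measure $m_{z_j,w_k}$ has finite total variation, so we can pass to the limit in Theorem 1. ∎

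**Remark 2.** Theorem 5 includes the terminal position. It therefore also determines the joint law at fixed times after any Esscher transform of $(X,Y)$. Such a transform in general makes the two marginal laws different and changes the correlation.

## 4. Distribution of extrema and of the exit time

The freedom in the choice of $j$ and $k$ in (5) has the following probabilistic meaning.

**Theorem 7.** *Let $(X,Y)$ be any uniform splitting.*

1. *For every $t\ge0$, the law of $(S_t,\ Y_t-I_t,\ X_t-S_t,\ I_t)$ is unchanged if the first two components are exchanged. It is also unchanged if the last two are exchanged.*
2. *For every $t\ge0$,*
$$
(S_t,\ I_t,\ X_t+Y_t)\overset{d}{=}(S_t,\ X_t-S_t,\ X_t+Y_t).
$$
*In particular, $S_t+I_t$ has the law of $X_t$.*
3. *The random variables $S_\tau$ and $I_\tau$ are independent. So are $S_\tau-X_\tau$ and $Y_\tau-I_\tau$.*

*Proof.* We have $m_{z_1,w_1}+m_{z_2,w_2}=m_{z_2,w_1}+m_{z_1,w_2}$. By (4), the product $F(z_1,w_1;s)F(z_2,w_2;s)$ is therefore symmetric in $z_1,z_2$, and separately in $w_1,w_2$. Since (5) holds for all $j,k$, the same is true of $\Phi$.

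This proves (1) at time $\tau$, for every $q$. Uniqueness of Laplace transforms and right-continuity in $t$ give it at every fixed time.

The four components add up to $X_t+Y_t$, so (2) follows from (1). Also by (1), each of the pairs $(S_\tau,I_\tau)$ and $(Y_\tau-I_\tau,X_\tau-S_\tau)$ has the law of $(S_\tau,X_\tau-S_\tau)$, whose components are independent. ∎

**Remark 3.** For tandem lattice walks, the exchange in part (1) is realized by an involution on marked bipolar orientations [6, Section 2]. Theorem 7 shows that this symmetry persists when there are arbitrary jumps in both directions.

Part (3) says that two queues driven by $-X$ and $Y$, and emptied together at the times of an independent Poisson process, have a product-form stationary law. This may be compared with the nonexistence results for product forms in Lévy networks recalled in [10].

We turn to the exit time

$$
T_{a,b}=\inf\{t\ge0:\ X_t>a\text{ or }Y_t<-b\},\qquad a,b>0 .
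$$

By Theorem 7, for every uniform splitting,

$$
\mathbb E\,e^{-qT_{a,b}}=1-\mathbb P(S_\tau\le a)\,\mathbb P(I_\tau\ge-b).\tag{14}
$$

Suppose now that $X$ is not compound Poisson and does not have monotone paths. We use the following facts from [4, Chapter VI]. The Laplace exponents $\kappa,\hat\kappa$ of the two ladder time processes can be normalized so that $\kappa(q)\hat\kappa(q)=q$. As $q\downarrow0$, the measures $\mathbb P(S_\tau\in da)/\kappa(q)$ and $\mathbb P(-I_\tau\in db)/\hat\kappa(q)$ increase to the renewal measures of the ladder heights. Denote the renewal functions by $V$ and $\hat V$.

These functions are finite and subadditive. They are also continuous on $(0,\infty)$, since $S_\tau$ and $-I_\tau$ are infinitely divisible with no drift and with diffuse Lévy measures.

**Theorem 8.** *Under these assumptions, $\mathbb E\,T_{a,b}=V(a)\hat V(b)$. Suppose in addition that $X_t/\gamma(t)$ converges in law, as $t\to\infty$, to a strictly stable law whose density at the origin is $g_0>0$. Then*

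$$
\mathbb P(T_{a,b}>t)\sim\frac{g_0}{t\,\gamma(t)}\Big(\hat V(b)\int_0^aV(x)\,dx+V(a)\int_0^b\hat V(y)\,dy\Big).\tag{15}
$$

*Proof.* The mean is obtained by letting $q\to0$ in (14). For the tail, Theorem 7 reduces the problem to a one-dimensional estimate of a known type (compare [1]), which we prove for completeness.

Fix $\xi,\eta>0$ and put

$$
G(t)=\mathbb E\,e^{-\xi S_t+\eta I_t},\qquad k(t)=\mathbb E\,e^{-\xi X_t^+-\eta X_t^-}.
$$

Let $m=m_{i\xi,-i\eta}$. By Theorem 7 and (2), the Laplace transform of $G$ is $\exp(-\int\log(q+\Psi)\,dm)$. By (1), that of $k$ is $\int(q+\Psi)^{-1}dm$. Differentiating the first in $q$, we obtain

$$
tG(t)=\int_0^tk(t-r)G(r)\,dr .\tag{16}
$$

Also $J:=\int_0^\infty G(t)\,dt=\iint e^{-\xi a-\eta b}\,V(da)\hat V(db)<\infty$.

The law of $X_1$ is nonlattice, since its Lévy measure is diffuse. Stone's local limit theorem [24] states that $\gamma(n)\mathbb P(x<X_n\le x+\delta)-\delta g(x/\gamma(n))\to0$ uniformly in $x$, where $g$ is the stable density. It extends to real times by conditioning on $X_t-X_{\lfloor t\rfloor}$. Hence

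$$
k(t)\sim(\xi^{-1}+\eta^{-1})\,g_0/\gamma(t),
$$

and $k$ is regularly varying with negative index.

By dominated convergence, the part of the integral in (16) over $[0,t/2]$ is asymptotic to $Jk(t)$. The rest is at most $\sup_{[t/2,t]}G\cdot\int_0^{t/2}k$, and $\int_0^{t/2}k=o(t)$. With $\Theta(t)=\sup_{1\le r\le t}rG(r)/k(r)$, this gives

$$
J+o(1)\le \frac{tG(t)}{k(t)}\le J+o(1)+o(1)\,\Theta(t).
$$

It follows that $\Theta$ is bounded, and then that $tG(t)/k(t)\to J$.

So the Laplace transforms of the measures $g_0^{-1}t\gamma(t)\,\mathbb P(S_t\in da,-I_t\in db)$ converge to $(\xi^{-1}+\eta^{-1})J$. This is the transform of the measure whose distribution function is the bracket in (15). The continuity theorem for Laplace transforms gives (15) for $\mathbb P(S_t\le a,I_t\ge-b)$. Finally, $\mathbb P(T_{a,b}>t)$ lies between the values of this probability at $t+1$ and at $t$. ∎

**Remark 4.** For strictly $\alpha$-stable coordinates with positivity parameter $\rho\in(0,1)$, the right-hand side of (15) is a constant multiple of

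$$
t^{-1-1/\alpha}\,a^{\alpha\rho}b^{\alpha(1-\rho)}\Big(\frac a{1+\alpha\rho}+\frac b{1+\alpha(1-\rho)}\Big).
$$

For zero mean and finite variance the order is $t^{-3/2}$. The general theorem for random walks in cones [11] assumes a third moment for a cone of this aperture. For standard Brownian coordinates, (15) gives $ab(a+b)/\sqrt{2\pi t^3}$, in agreement with the known collision probability for three Brownian particles [20].

## 5. The β-family and implementation

Let $X$ belong to the β-family [17], with mean $\mu_0$, Gaussian coefficient $\sigma_0$ and Lévy density

$$
p(x)=c_1\frac{e^{-\alpha_1\beta_1x}}{(1-e^{-\beta_1x})^{\lambda_1}}\mathbf 1_{\{x>0\}}+c_2\frac{e^{\alpha_2\beta_2x}}{(1-e^{\beta_2x})^{\lambda_2}}\mathbf 1_{\{x<0\}},
$$

where $c_i,\alpha_i,\beta_i>0$ and $0<\lambda_i<3$. By Theorem 7, the joint density of $(S_\tau,I_\tau)$ off the axes is the product of two exponential series, given by [17, Theorem 11] for $X$ and for $-X$. To use the full formula (5) we need $F(z,w;s)$ for all real $s$, and this involves complex roots.

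For $n\ge1$ put $\rho_n=\beta_1(\alpha_1+n-1)$ and $\rho_{-n}=-\beta_2(\alpha_2+n-1)$. The binomial series gives $p(x)=\sum a_n|\rho_n|e^{-\rho_nx}$, where $n$ runs over the indices with the sign of $x$. The coefficients $a_n$ are positive, and $a_n\rho_n^2$ is of order $|n|^{\lambda_i}$. The function $\chi(\zeta)=ih(-i\zeta)$ extends meromorphically to $\mathbb C$, with

$$
\frac{\chi(\zeta)}{\zeta^2}=\frac q\zeta-\mu_0-\frac{\sigma_0^2\zeta}2-\sum_{n\ne0}a_n\Big(\frac1{\rho_n-\zeta}-\frac1{\rho_n}\Big).\tag{17}
$$

**Theorem 9.** *Let $q>0$ and $s\in\mathbb R$. The solutions of $\chi(\zeta)=\chi(is)$ other than $is$, counted with multiplicity, can be listed as $\zeta_n(s)$, $n\neq0$, with the following properties.*

1. *The real part of $\zeta_n(s)$ has the sign of $n$, and $|\operatorname{Im}\zeta_n(s)|\le|h(s)|/q$. For all large $n$,*
$$
\rho_{n-1}<\operatorname{Re}\zeta_n(s)<\rho_n,\qquad \rho_{-n}<\operatorname{Re}\zeta_{-n}(s)<\rho_{-n+1}.
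$$
2. *For $z\in\mathbb C^+$ and $w\in\mathbb C^-$,*
$$
F(z,w;s)=\frac q{q+\Psi(s)}\prod_{n\ge1}\frac{1-iz/\rho_n}{1-iz/\zeta_n(s)}\prod_{n\le-1}\frac{1-iw/\rho_n}{1-iw/\zeta_n(s)},\tag{18}
$$
*and both products converge absolutely.*

*Proof.* Taking imaginary parts in (17) gives

$$
|\chi(\zeta)|\ge|\operatorname{Im}\zeta|\Big(q+|\zeta|^2\sum_{n\neq0}\frac{a_n}{|\rho_n-\zeta|^2}\Big).\tag{19}
$$

Since $|\chi(is)|=|h(s)|$, this proves the bound on the imaginary parts. On the vertical line through a pole it gives

$$
|\chi(\rho_n+iy)|\ge q|y|+a_n\rho_n^2/|y|\ge2|\rho_n|\sqrt{qa_n},\tag{20}
$$

and the right-hand side tends to infinity with $|n|$.

By (19), all zeros of $\chi$ are real. Between consecutive points of $\{0\}\cup\{\rho_n\}$, the function (17) has negative derivative and decreases from $+\infty$ to $-\infty$. Hence the zeros of $\chi$ are the origin and one point in each of these intervals, and all are simple.

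Choose $N$ so that the right-hand side of (20) exceeds $\max_{|s'|\le|s|}|h(s')|$ for $|n|\ge N$. Consider a tall rectangle whose vertical sides pass through two poles with $|n|\ge N$. For $|s'|\le|s|$, the function $1-\chi(is')/\chi$ has positive real part on its boundary. By the argument principle, the equations $\chi=\chi(is')$ and $\chi=0$ have equally many solutions inside.

Thus there is one solution in each strip between consecutive poles beyond $\rho_{\pm N}$, and there are $2N+1$ in the central strip. One of these is the simple solution $is'$. The other $2N$ move continuously with $s'$. They never lie on the imaginary axis, by (6) and because $\operatorname{Re}\Psi(u,s')\ge0$. So $N$ of them lie on each side, as at $s'=0$. This proves part (1).

For part (2), keep only the terms with $|n|\le L$ in (17), where $L\ge N$. The resulting rational function $\chi_L$ corresponds to a process with hyperexponential jumps. It satisfies the same estimates, so $2L$ solutions of $\chi_L=\chi_L(is)$ other than $is$ are located as above. The degree of $\chi_L$ is at most $2L+3$. Hence there are at most two further solutions, and their real parts lie outside $[\rho_{-L},\rho_L]$. By (6),

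$$
q+\Psi_L(u,s)=\big(q+\Psi_L(s)\big)\frac{\prod_\zeta(1-iu/\zeta)}{\prod_{0<|n|\le L}(1-iu/\rho_n)},
$$

where $\zeta$ runs over all solutions other than $is$. The logarithm of $1-iu/\zeta$ is holomorphic in $\mathbb C^+$ if $\operatorname{Re}\zeta>0$, and in $\mathbb C^-$ if $\operatorname{Re}\zeta<0$. So (4) gives the finite version of (18).

Now let $L\to\infty$. Then $F_L\to F$, as in the proof of Theorem 5. The solutions in each strip converge by Hurwitz's theorem, and the factors of the two extra solutions tend to one. The localization bounds $|\zeta_n-\rho_n|$ uniformly in $n$ and $L$, so the $n$th factor is $1+O(n^{-2})$ uniformly in $L$. This proves (18). ∎

At $s=0$, formula (18) is the factorization of [17], obtained here without asymptotic expansions of the roots. To evaluate (5), one starts from the real roots $\zeta_n(0)$ and continues them in $s$. As long as a root is simple, it satisfies $\zeta_n'(s)=ih'(s)/\chi'(\zeta_n(s))$. Inequality (20) shows explicitly which roots remain alone in their strips. A single quadrature remains, whose integrand is $O(s^{-2})$ by Lemma 6. Laws at a fixed time are recovered by Laplace inversion in $q$. We do not report numerical experiments.

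## 6. Conclusion

We have obtained a Baxter–Donsker formula in the quadrant for the uniform splitting of every real Lévy process. It gives the joint law of the position and the two extrema, and hence the resolvent of the process killed on leaving the quadrant. For the extrema alone it reduces to the one-dimensional Wiener–Hopf factorization, even though the coordinates are dependent. For the β-family, all the factors are infinite products over localized roots.

We have not solved the quadrant problem for an arbitrary planar Lévy process. In our family the dependence is determined by the marginal law, up to scaling and Esscher transforms. Nor does the method give the joint law of $\sup X$ and $\sup Y$. For that quadrant the direction of differentiation in (9) crosses the domain in bounded segments, and Step 4 of the proof of Theorem 1 fails.
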